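\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypoth}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\title[Sharp loss for oscillating and rough coefficients]
{Sharp loss of derivatives for hyperbolic operators with coefficients oscillating in time and rough in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

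\begin{document}
\begin{abstract}
We study wave operators in divergence form whose coefficients have a spatial modulus of continuity $\omega$ and whose time derivatives of order $p=1,2$ are $O(t^{-p}|\log t|^{\alpha p})$, where $0\leqslant\alpha<1$. No mixed derivative is controlled.
We prove an energy estimate in $H^{1-\theta}\times H^{-\theta}$ in which the logarithm of the loss at frequency $\lambda$ has order $(\log\lambda)^\alpha+(\log(\lambda\omega(1/\lambda)))^{1+\alpha}$, whenever this is $o(\log\lambda)$. This order is optimal for $\theta\neq\frac12$ in dimension at least two.
In particular, for $\alpha>0$ the estimate of Chen and Reissig for Lipschitz coefficients holds unchanged for log-Lipschitz coefficients, and also for $\theta=0$.
For $\theta=\frac12$ we obtain well-posedness under H\"older continuity of any positive order, without loss if $\alpha=0$.
For $\alpha=1$ we show that no finite spatial smoothness guarantees a finite loss.
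\end{abstract}
\maketitle

\section{Introduction}\label{Sec-Intro}
Let $T\in(0,1)$. This paper deals with the Cauchy problem
\begin{align}\label{CP}
\ml{L}u:=\partial_t^2u-\divv\bigl(A(t,x)\nabla u\bigr)=f\ \ \text{in}\ \ (0,T]\times\mb{R}^n,\qquad (u,\partial_tu)|_{t=0}=U_0,
\end{align}
for a real symmetric matrix $A=(a_{kl})_{k,l=1}^n$ such that
\begin{align}\label{Elliptic}
\lambda_0\mathrm{I}_n\leqslant A(t,x)\leqslant\Lambda_0\mathrm{I}_n
\end{align}
with positive constants $\lambda_0,\Lambda_0$. The matrix may oscillate without a limit as $t\downarrow0$. Our purpose is to determine how the loss of derivatives depends on the speed of these oscillations and on the regularity of $A$ in $x$.

Coefficients which are not Lipschitz continuous in time are known to cause a loss of derivatives \cite{CDGS,CL}. For coefficients which are smooth in $x$ and singular only at $t=0$, the loss is classified by the bounds
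\begin{align}\label{Osc}
|\partial_t^pA(t,x)|\lesssim\Big(\frac1t\Big(\log\frac1t\Big)^\alpha\Big)^p
\end{align}
and their analogues for the spatial derivatives. There is no loss for $\alpha=0$ \cite{Y}, an arbitrarily small loss for $0<\alpha<1$, and a finite loss for $\alpha=1$ \cite{CDSR,KR}. Further estimates and optimality results for coefficients depending only on $t$ can be found in \cite{CDSK,HR,GG1,GG2}.

Limited spatial regularity was treated for $\alpha=0$ by Colombini, Del Santo and Fanelli \cite{CDSF}. They obtained an estimate without loss in $H^{1-\theta}\times H^{-\theta}$, $\theta\in[0,1)$, for Lipschitz coefficients. For log-Lipschitz coefficients and $\theta\in(0,1)$, their estimate is local in time and loses $\beta^*t$ derivatives at time $t$.
Chen and Reissig \cite[Theorem 1.1]{CR} extended the Lipschitz result to $\alpha\in(0,1)$ and $\theta\in(0,1)$, with the loss $\exp(K(\log\langle D_x\rangle)^\alpha)$.
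Both papers require $\partial_tA$ to have the same spatial modulus of continuity as $A$.
Two questions are left open in \cite[Section 4]{CR}: whether log-Lipschitz coefficients can be admitted for $\alpha\in(0,1)$ at the price of $\beta^*t$ further derivatives, and whether the loss is finite for Lipschitz coefficients when $\alpha=1$.
We answer the first question positively, with $\beta^*=0$, and the second negatively.

For $t\in(0,1]$, put
\begin{align*}
\ell(t):=1+\log\frac1t\ \ \text{and}\ \ h(t):=\frac{\ell(t)^\alpha}{t}.
\end{align*}
A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,1]$ such that $\omega(0+)=0$, $\omega(1)=1$ and $\omega(r)/r$ is nonincreasing. We write
\begin{align*}
\omega_j:=\omega(2^{-j})\ \ \text{and}\ \ \mu_j:=2^j\omega_j\ \ \text{for}\ \ j\in\mb{N}_0.
\end{align*}
Thus $\mu_j$ is nondecreasing and $1\leqslant\mu_j\leqslant2^j$. Lipschitz continuity corresponds to $\mu_j=1$, and log-Lipschitz continuity to $\mu_j\sim j+1$.

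\begin{hypoth}\label{Hyp}
Let $\alpha\in[0,1)$ and let $\omega$ be a modulus. The matrix $A$ satisfies \eqref{Elliptic}, has two derivatives in $t\in(0,T]$, and obeys the following bounds for $t\in(0,T]$ and $x,y\in\mb{R}^n$:
\begin{description}
\item[(H1)] $|A(t,x)-A(t,y)|\leqslant C_0\,\omega(|x-y|)$ if $0<|x-y|\leqslant1$;
\item[(H2)] $|\partial_t^pA(t,x)|\leqslant C_p\,h(t)^p$ for $p\in\{1,2\}$.
\end{description}
\end{hypoth}
Since $T<1$, (H2) is equivalent to \eqref{Osc} for $p\in\{1,2\}$. In contrast to \cite{CDSF,CR}, we do not assume the mixed bound
\begin{align}\label{Mixed}
|\partial_tA(t,x)-\partial_tA(t,y)|\lesssim h(t)\,\omega(|x-y|).
\end{align}

\begin{defn}[Weighted spaces]
A nondecreasing sequence $\Phi=(\Phi_j)_{j\geqslant0}$ is \emph{admissible} if $\Phi_0\geqslant1$, $\Phi_{2j}\lesssim\Phi_j$ and $\Phi_j=o(j)$. For $a,K\in\mb{R}$, the space $H^a_{K\Phi}$ has the norm
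\begin{align*}
\|g\|_{H^a_{K\Phi}}^2:=\sum_{j\geqslant0}e^{2K\Phi_j}2^{2aj}\|\Delta_jg\|_{L^2}^2,
\end{align*}
where $\Delta_j$ are the Littlewood--Paley blocks. We put $X^\theta:=H^{1-\theta}\times H^{-\theta}$ and $X^\theta_{K\Phi}:=H^{1-\theta}_{K\Phi}\times H^{-\theta}_{K\Phi}$.
\end{defn}
An admissible loss is arbitrarily small in the Sobolev scale, that is, $X^\theta_{-K\Phi}\subset X^{\theta+\epsilon}$ for all $\epsilon>0$. The loss in \cite{CR} corresponds to $\Phi_j=(j+1)^\alpha$. We always write $U=(u,\partial_tu)$. Solutions of low regularity are defined in Subsection \ref{Sub-Prop}.

\begin{theorem}[Energy estimates]\label{Thm-1}
Assume Hypothesis \ref{Hyp}. Let $\theta\in[0,1)$, and let $\Phi$ be admissible with
\begin{align}\label{Cond}
(j+1)^\alpha+(\log\mu_j)^{1+\alpha}\lesssim\Phi_j.
\end{align}
If $\alpha=\theta=0$, assume also that $\log(j+1)\lesssim\Phi_j$. Then there are $K,C>0$ such that, for all $U_0\in X^\theta$ and $f\in L^1((0,T),H^{-\theta})$, problem \eqref{CP} has a unique solution $U\in\ml{C}([0,T],X^\theta_{-K\Phi})$, and
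\begin{align}\label{Est-1}
\sup_{t\in[0,T]}\|U(t)\|_{X^\theta_{-K\Phi}}\leqslant C\Big(\|U_0\|_{X^\theta}+\int_0^T\|f(\tau)\|_{H^{-\theta}}\dd\tau\Big).
\end{align}
In particular, \eqref{Est-1} holds for every $u\in\ml{C}^2([0,T],H^\infty)$ with $f=\ml{L}u$.
\end{theorem}

For $\theta=\frac12$ the second term in \eqref{Cond} can be dropped if the loss is placed on the data, and very little spatial regularity is needed.

\begin{theorem}[Rough coefficients]\label{Thm-2}
Assume Hypothesis \ref{Hyp} with $\omega(r)=r^\sigma$ for some $\sigma\in(0,1]$ or, more generally, with $\omega_j\lesssim\exp(-cj^\beta)$ for some $c>0$ and $\beta>\alpha$. Let $\Phi_j=(j+1)^\alpha$. Then there are $K,C>0$ such that, for all $U_0\in X^{1/2}_{K\Phi}$ and $f\in L^1((0,T),H^{-1/2}_{K\Phi})$, problem \eqref{CP} has a unique solution $U\in\ml{C}([0,T],X^{1/2})$, and
\begin{align}\label{Est-2}
\sup_{t\in[0,T]}\|U(t)\|_{X^{1/2}}\leqslant C\Big(\|U_0\|_{X^{1/2}_{K\Phi}}+\int_0^T\|f(\tau)\|_{H^{-1/2}_{K\Phi}}\dd\tau\Big).
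\end{align}
For $\alpha=0$, the problem is therefore well-posed in $H^{1/2}\times H^{-1/2}$ without loss.
\end{theorem}

The next two results show that neither \eqref{Cond} nor the restriction $\alpha<1$ can be relaxed.

\begin{theorem}[Optimality]\label{Thm-3}
Let $n\geqslant2$, $\alpha\in[0,1)$ and $\theta\in[0,1)\setminus\{\frac12\}$. Let $\omega$ be a modulus, and let $\Phi$ be an admissible sequence for which \eqref{Cond} fails. Then there is a matrix $A$ satisfying Hypothesis \ref{Hyp} and \eqref{Mixed} such that, for all $K,C>0$, the inequality
\begin{align}\label{Est-3}
\sup_{t\in[0,T]}\|U(t)\|_{X^\theta_{-K\Phi}}\leqslant C\int_0^T\|\ml{L}u(\tau)\|_{H^{-\theta}_{K\Phi}}\dd\tau
\end{align}
fails for some $u\in\ml{C}^2([0,T],H^\infty)$ vanishing near $t=0$.
\end{theorem}

\begin{theorem}[The case $\alpha=1$]\label{Thm-4}
Let $n,k\geqslant1$. There is a smooth function $a:(0,T]\times\mb{R}^n\to[\frac12,2]$ with
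\begin{align}\label{Alpha-1}
|\partial_t^p\partial_x^\beta a(t,x)|\lesssim\Big(\frac1t\log\frac1t\Big)^p\ \ \text{for}\ \ 0\leqslant p\leqslant2,\ |\beta|\leqslant k,
\end{align}
such that, for $A=a\mathrm{I}_n$, all $L,C>0$ and all $T_0\in(0,T]$, the inequality
\begin{align}\label{Est-4}
\sup_{t\in[0,T_0]}\|U(t)\|_{H^{-L}\times H^{-L}}\leqslant C\int_0^{T_0}\|\ml{L}u(\tau)\|_{H^L}\dd\tau
\end{align}
fails for some $u\in\ml{C}^2([0,T_0],H^\infty)$ vanishing near $t=0$.
\end{theorem}

\begin{remark}
For $\omega(r)=r$, Theorem \ref{Thm-1} gives \cite[Theorem 1.1]{CR} without the assumption \eqref{Mixed}, and for $\alpha>0$ it adds the energy space $H^1\times L^2$. The loss $\Phi_j=(j+1)^\alpha$ of \cite{CR} persists as long as
\begin{align*}
\omega(r)\leqslant r\exp\big(C\ell(r)^{\frac{\alpha}{1+\alpha}}\big)\ \ \text{for some}\ \ C>0.
\end{align*}
By Theorem \ref{Thm-3}, this condition is also necessary when $n\geqslant2$ and $\theta\neq\frac12$.
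\end{remark}

\begin{remark}
Let $A$ be log-Lipschitz in $x$. For $\alpha\in(0,1)$, we may take $\Phi_j=(j+1)^\alpha$, so the estimate asked for in \cite[Section 4]{CR} holds with $\beta^*=0$ on all of $[0,T]$. It also holds for every $\beta^*>0$ with $\theta+\beta^*T<1$, by Proposition \ref{Prop-1} applied with the index $\theta+\beta^*\tau$ in Duhamel's formula.
For $\alpha=0$, we may take $\Phi_j=\log(j+3)$. The loss of $\beta^*t$ derivatives in \cite[Theorem 2.2]{CDSF} is thus reduced to a power of $\log(1+\langle D_x\rangle)$. Such a power does occur for $n\geqslant2$ and $\theta\neq\frac12$, and it is absent for $\theta=\frac12$.
\end{remark}

\begin{remark}
If $\omega(r)=r^\sigma$ with $\sigma<1$, no admissible sequence satisfies \eqref{Cond}. For $n\geqslant2$, the index $\frac12$ in Theorem \ref{Thm-2} therefore cannot be replaced by any other $\theta\in[0,1)$. A special role of $H^{1/2}\times H^{-1/2}$ was found earlier in \cite{CDSFM}, for coefficients which are Zygmund continuous in $(t,x)$.
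\end{remark}

As in \cite{CDSF,CR}, we estimate each dyadic block by Tarama's energy \cite{T}, and we take from \cite{CR} the observation that the factor $\exp(C\ell(t)^\alpha)$ arising in the interaction of blocks is integrable. However, we use this estimate for the block $j$ only up to a time of order $\mu_{2j}^{-2}$. Afterwards we use the classical energy, which needs no spatial regularity. Splittings of the time interval according to the frequency are familiar from \cite{CDSK,GG1}, and our summation uses a variant of frequency envelopes \cite{Tao}. Theorem \ref{Thm-2} rests on a version of Tarama's energy built from the square root of the elliptic part instead of its symbol. The counterexamples use the resonant coefficient of \cite{CDGS} together with transfers between Fourier modes. For elliptic equations, the idea of such transfers goes back to Pli\'s and Miller \cite{P,M}; see also \cite{KLP}.

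\medskip\paragraph{Notation.}
The relation $F\lesssim G$ means $F\leqslant CG$, and $F\sim G$ means $F\lesssim G\lesssim F$. In Sections \ref{Sec-Tools} and \ref{Sec-Energy}, constants depend only on $n,\lambda_0,\Lambda_0,C_0,C_1,C_2,\alpha,\omega,\Phi$ and the Sobolev indices. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\mb{R}^n)$; the first also denotes the operator norm on $L^2$, and the second the duality of $H^a$ and $H^{-a}$. We fix $\chi\in\ml{C}_c^\infty(\{|\xi|<2\})$ with $\chi=1$ for $|\xi|\leqslant1$, and put $S_j:=\chi(2^{-j}D_x)$, $\Delta_0:=S_0$, $\Delta_j:=S_j-S_{j-1}$ and $u_j:=\Delta_ju$. Finally, $A:\nabla^2:=\sum_{k,l}a_{kl}\partial_k\partial_l$.

\section{Approximation and operator calculus}\label{Sec-Tools}
Hypothesis \ref{Hyp} is assumed in this section and the next. The function $h$ is decreasing, and it satisfies $h(t)\geqslant t^{-1}$, $h(t/2)\leqslant4h(t)$ and $|h'|\leqslant2h^2$.

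\subsection{The propagator and approximation in time}\label{Sub-Prop}
Let $B(t):=1-\divv(A(t,\cdot)\nabla)$ be the self-adjoint operator with form domain $H^1$. Since $A\in\ml{C}^1((0,T],L^\infty)$, the classical theory \cite[Chapter 3, Section 8]{LM} gives, for $s\in(0,T]$ and $V\in X^0$, a unique solution
\begin{align}\label{Class}
U=\ml{P}(\cdot,s)V\in\ml{C}((0,T],X^0)\cap\ml{C}^1((0,T],X^1)
\end{align}
of $\ml{L}u=0$ with $U(s)=V$. We have
\begin{align}\label{Classical}
\|\ml{P}(t,s)\|_{X^\theta\to X^\theta}\leqslant C\exp\Big(C\Big|\int_s^th(\tau)\dd\tau\Big|\Big)\ \ \text{for}\ \ \theta\in[0,1].
\end{align}
For $\theta=0$, this follows by differentiating $\|\partial_tu\|^2+(Bu,u)$. The form $(u,\partial_t\tilde u)-(\partial_tu,\tilde u)$ is constant for two solutions and puts $X^1$ in duality with $X^0$, which gives the case $\theta=1$. Interpolation gives the other cases. By density, $\ml{P}$ is strongly continuous on each $X^\theta$.

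A \emph{solution} of \eqref{CP} is a function $U\in\ml{C}([0,T],X^1)$ with $U(0)=U_0$ and
\begin{align}\label{Duhamel}
U(t)=\ml{P}(t,s)U(s)+\int_s^t\ml{P}(t,\tau)(0,f(\tau))\dd\tau\ \ \text{for}\ \ 0<s\leqslant t\leqslant T.
\end{align}
Differentiating the same form shows that every $U=(u,\partial_tu)$ with the regularity in \eqref{Class} satisfies \eqref{Duhamel} with $f=\ml{L}u$.

When we estimate $U=\ml{P}(\cdot,s)V$ on $[s,T]$ with $s>0$, we may assume that
\begin{align}\label{Smooth}
V\in X^0\ \ \text{and}\ \ A\in\ml{C}^\infty((0,T],L^\infty).
\end{align}
The first reduction follows from density and \eqref{Classical}. For the second, let $A^\varepsilon(t,x):=\int\varrho_\varepsilon(r)A(rt,x)\dd r$, where $\varrho_\varepsilon\geqslant0$ is smooth, has integral one and is supported in $(1-\varepsilon,1)$. These matrices satisfy Hypothesis \ref{Hyp} uniformly for $\varepsilon<\frac12$ and converge to $A$ uniformly on $[s,T]\times\mb{R}^n$. The corresponding solutions are bounded in $X^0$ and, by \eqref{Duhamel}, converge in $\ml{C}([s,T],X^1)$. Hence they converge in $\ml{C}([s,T],X^\theta)$ for every $\theta>0$, and for $\theta=0$ we apply Fatou's lemma to the dyadic blocks.

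\subsection{Spatial regularity of the time derivative}
The following consequence of (H1)--(H2) replaces \eqref{Mixed}.

\begin{lemma}\label{Lem-Interp}
For all $j\in\mb{N}_0$, $t\in(0,T]$ and $x,y\in\mb{R}^n$,
\begin{align}\label{Interp}
\begin{split}
|A(t,x)-A(t,y)|&\lesssim\omega_j(1+2^j|x-y|),\\
|\partial_tA(t,x)-\partial_tA(t,y)|&\lesssim h(t)\,\omega_j^{1/2}(1+2^j|x-y|).
\end{split}
\end{align}
Consequently, if $a$ is an entry of $A$ or of $S_jA$, then
\begin{align}\label{Comm}
\|A-S_jA\|_{L^\infty}\lesssim\omega_j,\qquad\|\partial_t(A-S_jA)\|_{L^\infty}\lesssim h\,\omega_j^{1/2},\qquad\|[\Delta_j\partial_k,a]\|\lesssim\mu_j.
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from the monotonicity of $\omega(r)$ and $\omega(r)/r$ if $|x-y|\leqslant1$, and from $\mu_j\geqslant1$ otherwise. Put $g(t):=A(t,x)-A(t,y)$ and $\epsilon:=\min\{1,\omega_j(1+2^j|x-y|)\}$, so that $|g|\lesssim\epsilon$. Taylor's formula on $[t-d,t]$ with $d:=\epsilon^{1/2}/(2h(t))\leqslant t/2$ gives
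\begin{align*}
|g'(t)|\lesssim\epsilon d^{-1}+d\,h(t)^2\lesssim\epsilon^{1/2}h(t).
\end{align*}
This proves \eqref{Interp}. Integrating \eqref{Interp} against the kernels of $S_j$ and $\Delta_j\partial_k$, and using Schur's test for the commutator, we get \eqref{Comm}.
\end{proof}

\subsection{Symbolic calculus on a dyadic annulus}
Fix $j\geqslant1$, put $\lambda:=2^j$, and choose a real $\phi\in\ml{C}_c^\infty(\mb{R}^n\setminus\{0\})$ equal to one for $\frac12\leqslant|\eta|\leqslant2$. For a symbol $\sigma=\sigma(x,\eta)$, let $\Op(\sigma):=(\sigma\phi)(x,D_x/\lambda)$ and
\begin{align*}
|\sigma|_0:=\sup_x\|\phi\,\sigma(x,\cdot)\|_{\ml{C}^{n+2}},\qquad
|\sigma|_1:=\sup_{x,y}\frac{\|\phi\,(\sigma(x,\cdot)-\sigma(y,\cdot))\|_{\ml{C}^{n+2}}}{1+\lambda|x-y|}.
\end{align*}

\begin{lemma}[Symbolic calculus]\label{Lem-Symb}
One has $\|\Op(\sigma)\|\lesssim|\sigma|_0$, and $\|\Op(\sigma)-\Op(\sigma)^*\|\lesssim|\sigma|_1$ if $\sigma$ is real. If $\widehat g$ is supported in $\{\lambda/2\leqslant|\xi|\leqslant2\lambda\}$, then
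\begin{align*}
\|\Op(\sigma)\Op(\tilde\sigma)g-\Op(\sigma\tilde\sigma)g\|\lesssim|\sigma|_0|\tilde\sigma|_1\|g\|.
\end{align*}
\end{lemma}
\begin{proof}
The kernel of $\Op(\sigma)$ is $\lambda^nk_\sigma(x,\lambda(x-y))$, where $k_\sigma(x,\cdot)$ is the inverse Fourier transform of $\phi\,\sigma(x,\cdot)$. It satisfies
\begin{align*}
|k_\sigma(x,z)|\lesssim|\sigma|_0\langle z\rangle^{-n-2},\qquad|k_\sigma(x,z)-k_\sigma(y,z)|\lesssim|\sigma|_1(1+\lambda|x-y|)\langle z\rangle^{-n-2}.
\end{align*}
For real $\sigma$, the adjoint has the kernel $\lambda^nk_\sigma(y,\lambda(x-y))$, so Schur's test gives the first two claims. In the kernel $\lambda^{2n}\int k_\sigma(x,\lambda(x-y))k_{\tilde\sigma}(y,\lambda(y-z))\dd y$ of the product, we replace the first argument of $k_{\tilde\sigma}$ by $x$. This changes the operator by $O(|\sigma|_0|\tilde\sigma|_1)$ and yields $(\sigma\tilde\sigma\phi^2)(x,D_x/\lambda)$, which acts on $g$ as $\Op(\sigma\tilde\sigma)$.
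\end{proof}

\subsection{Functional calculus of the elliptic part}
Let $\Omega(t):=B(t)^{1/2}\geqslant1$ and $R_r(t):=(B(t)+r^2)^{-1}$. By \eqref{Elliptic}, duality and interpolation,
\begin{align}\label{Equiv}
\|\Omega^ag\|\sim\|g\|_{H^a}\ \ \text{for}\ \ |a|\leqslant1,
\end{align}
uniformly in $t$. The next lemma does not use (H1).

\begin{lemma}\label{Lem-Func}
Assume \eqref{Smooth}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F>0$ satisfies $F(\lambda)/F(\tilde\lambda)\leqslant\max\{\lambda/\tilde\lambda,\tilde\lambda/\lambda\}^{3/4}$ on $[1,\infty)$, then $\|F(\Omega)g\|^2\lesssim\sum_jF(2^j)^2\|g_j\|^2$.
\item For $\gamma\in(0,1)$, the map $\Omega$ is of class $\ml{C}^2$ in the norm of operators $H^\gamma\to H^{\gamma-1}$, and $\|\partial_t^p\Omega\|_{H^\gamma\to H^{\gamma-1}}\lesssim h^p$ for $p\in\{1,2\}$.
\item There are self-adjoint operators $\Gamma(t)$ on $L^2$, locally Lipschitz in $t$, such that
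\begin{align*}
\Omega\Gamma+\Gamma\Omega=\Omega',\qquad\|\Gamma\|_{H^a\to H^a}\lesssim h\ \ \text{for}\ \ |a|<1,\qquad\|\Gamma'\|\lesssim h^2.
\end{align*}
Here $\Gamma'$ exists for almost every $t$ in the weak operator topology.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{Equiv} with $a=\pm1$, we have $\|\mathbf{1}_{[2^m,2^{m+1})}(\Omega)g_j\|\lesssim2^{-|j-m|}\|g_j\|$. The claim follows from Young's inequality for sequences.

(ii) As a form on $H^1$, $\Omega=\frac2\pi\int_0^\infty(1-r^2R_r)\dd r$. Moreover, $\partial_t^pR_r=R_rW_pR_r$, where $W_1=-B'$ and $W_2=2B'R_rB'-B''$ have norms $O(h^p)$ from $H^1$ to $H^{-1}$, uniformly in $r$. The spectral theorem gives
\begin{align*}
\int_0^\infty r^{3-2\gamma}\|\Omega R_rg\|^2\dd r=C_\gamma\|\Omega^\gamma g\|^2.
\end{align*}
We use this for $\gamma$ and $1-\gamma$. By the Cauchy--Schwarz inequality,
\begin{align*}
\int_0^\infty r^2|(\partial_t^pR_r\,g,\tilde g)|\dd r\lesssim h^p\|g\|_{H^\gamma}\|\tilde g\|_{H^{1-\gamma}}.
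\end{align*}
By \eqref{Smooth}, the same bound holds for $p=3$ with a locally bounded constant. Taylor's formula under the integral sign now proves (ii).

(iii) For an operator $Y:H^\gamma\to H^{\gamma-1}$, define $\ml{I}Y:=\int_0^\infty e^{-y\Omega}Ye^{-y\Omega}\dd y$ as a form. We have $\int_0^\infty y^{2\beta-1}\|\Omega^\beta e^{-y\Omega}g\|^2\dd y=C_\beta\|g\|^2$ for $\beta>0$. Using this for $\beta\in(0,1)$ and for $1-\beta$, we obtain
\begin{align}\label{Sylv}
|((\ml{I}Y)g,\tilde g)|\lesssim\|Y\|_{H^\gamma\to H^{\gamma-1}}\|g\|_{H^{\gamma-\beta}}\|\tilde g\|_{H^{\beta-\gamma}}.
\end{align}
Put $\Gamma:=\ml{I}\Omega'$. The bounds on $H^a$ follow from (ii) and \eqref{Sylv}. Integrating the $y$-derivative of $(\Omega'e^{-y\Omega}g,e^{-y\Omega}\tilde g)$ gives $\Omega\Gamma+\Gamma\Omega=\Omega'$. In the same way, $Z=\ml{I}(\Omega Z+Z\Omega)$ for every $Z$ which is bounded on $H^{\pm1/2}$. Let the indices $1,2$ denote values at times $t_1<t_2$. For $Z:=\Gamma_1-\Gamma_2$,
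\begin{align*}
\Omega_1Z+Z\Omega_1=\Omega_1'-\Omega_2'-(\Omega_1-\Omega_2)\Gamma_2-\Gamma_2(\Omega_1-\Omega_2).
\end{align*}
The right-hand side has norm $O(h(t_1)^2(t_2-t_1))$ from $H^{1/2}$ to $H^{-1/2}$. Hence \eqref{Sylv} with $\gamma=\beta=\frac12$ gives $\|Z\|\lesssim h(t_1)^2(t_2-t_1)$.
\end{proof}

\section{Energy estimates}\label{Sec-Energy}
Until Subsection \ref{Sub-Concl}, we fix $s\in(0,T]$, consider $U=\ml{P}(\cdot,s)V$, and assume \eqref{Smooth} in the proofs. All constants are independent of $s$. We put
\begin{align*}
E_j(t):=2^{-j\theta}\big(2^j\|u_j(t)\|+\|\partial_tu_j(t)\|\big),\ \ \text{so that}\ \ \|U\|_{X^\theta}^2\sim\sum_{j\geqslant0}E_j^2.
\end{align*}

\subsection{The localized Tarama energy}
\begin{lemma}[Estimate of one block]\label{Lem-Block}
Let $\varphi,\psi\in\ml{C}^1([s,T],L^2)$ have spectrum in the support of the symbol of $\Delta_j$, and let
\begin{align*}
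\varphi'=\psi+g_1,\qquad\psi'=A:\nabla^2\varphi+g_2.
\end{align*}
Put $\mathsf{e}:=2^j\|\varphi\|+\|\psi\|$ and $\mathsf{r}:=\mu_j\mathsf{e}+2^j\|g_1\|+\|g_2\|$. There is $M>0$ such that, with $\rho_j:=\exp(M(j+1)^\alpha)$,
\begin{align}\label{Block}
\mathsf{e}(t)\lesssim\rho_j\mathsf{e}(s)+\int_s^t\min\{\rho_j,\tau^{-1/2}\}\,\mathsf{r}(\tau)\dd\tau\ \ \text{for}\ \ t\in[s,T].
\end{align}
\end{lemma}
\begin{proof}
Let $\lambda:=2^j$ and $q_j:=\min\{\lambda,h^2/\lambda\}$. The equations give directly
\begin{align}\label{Kov}
\mathsf{e}'\lesssim\lambda\mathsf{e}+\mathsf{r}
\end{align}
almost everywhere. This proves \eqref{Block} for any fixed finite set of indices, so we may assume that $j\geqslant1$ and that $\omega_j$ is small. We also use \eqref{Kov} on the interval where $h\geqslant\lambda$, on which $q_j=\lambda$.

On the interval where $h\leqslant\lambda$, put $c:=(A\eta\cdot\eta)^{1/2}$, $b:=c^{-1/2}$ and
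\begin{align*}
z_\pm:=\Op(b)\psi+\Op(\pm i\lambda cb-\partial_tb)\varphi.
\end{align*}
By (H2) and \eqref{Interp}, every fixed power $\sigma$ of $c$ satisfies $|\sigma|_0\lesssim1$ and $|\sigma|_1\lesssim\omega_j$, while $|\partial_t^pb|_0\lesssim h^p$ and $|\partial_tb|_1\lesssim h\omega_j^{1/2}$. In particular, $\|z_\pm\|\lesssim\mathsf{e}$. Conversely, we apply $\Op(1/(cb))$ to $z_+-z_-=2i\lambda\Op(cb)\varphi$, and then $\Op(1/b)$ to $z_++z_-$. Since $\omega_j$ is small and $h\leqslant\lambda$, Lemma \ref{Lem-Symb} gives $\mathsf{e}\lesssim\|z_+\|+\|z_-\|$.

We now differentiate $z_\pm$. The two terms $\Op(\partial_tb)\psi$ cancel. Since $A:\nabla^2\varphi=-\lambda^2\Op(c^2)\varphi$ and $\partial_t(cb)=-c\,\partial_tb$, we get
\begin{align*}
z_\pm'=\pm i\lambda\Op(cb)\psi-\lambda^2\Op(b)\Op(c^2)\varphi\mp i\lambda\Op(c\,\partial_tb)\varphi-\Op(\partial_t^2b)\varphi+O(\mathsf{r})
\end{align*}
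in $L^2$. By Lemma \ref{Lem-Symb} and the identity $h\omega_j^{1/2}=(q_j\mu_j)^{1/2}$,
\begin{align*}
\|z_\pm'\mp i\lambda\Op(c)z_\pm\|\lesssim\big(\mu_j+h\omega_j^{1/2}+h^2\lambda^{-1}\big)\mathsf{e}+\mathsf{r}\lesssim q_j\mathsf{e}+\mathsf{r}.
\end{align*}
As $\lambda\|\Op(c)-\Op(c)^*\|\lesssim\mu_j$, it follows that $(\|z_+\|+\|z_-\|)'\lesssim q_j\mathsf{e}+\mathsf{r}$. We pass from one energy to the other at most once, so Gronwall's inequality yields
\begin{align}\label{Block-q}
\mathsf{e}(t)\lesssim\exp\Big(C\int_s^tq_j\Big)\mathsf{e}(s)+\int_s^t\exp\Big(C\int_\tau^tq_j\Big)\mathsf{r}(\tau)\dd\tau.
\end{align}
Finally,
\begin{align*}
\int_\tau^1q_j\dd t\leqslant\int_0^\infty\min\Big\{\lambda,\frac{\ell(\tau)^{2\alpha}}{\lambda t^2}\Big\}\dd t=2\ell(\tau)^\alpha,\qquad
\int_0^1q_j\dd t\leqslant1+2\ell(2^{-j})^\alpha\leqslant3(j+1)^\alpha,
\end{align*}
and $\exp(C\ell(\tau)^\alpha)\lesssim\tau^{-1/2}$ because $\alpha<1$.
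\end{proof}

\subsection{Estimates for the coupled dyadic blocks}
\begin{prop}\label{Prop-1}
Under the assumptions of Theorem \ref{Thm-1}, there are $K,C>0$ such that
\begin{align*}
\|\ml{P}(t,s)V\|_{X^\theta_{-K\Phi}}\leqslant C\|V\|_{X^\theta}\ \ \text{for}\ \ 0<s\leqslant t\leqslant T.
\end{align*}
The constants are locally uniform in $\theta\in(0,1)$.
\end{prop}
\begin{proof}
\emph{Step 1: two inequalities with the same kernel.} Put
\begin{align*}
\kappa_{jm}:=\min\big\{2^{-\theta(j-m)},2^{-(1-\theta)(m-j)}\big\}\leqslant1,
\end{align*}
and note that $\kappa_{Nj}\kappa_{jm}\leqslant\kappa_{Nm}$. Applying \eqref{Classical} in $X^0$ and in $X^1$ to each block of $U(t_*)$, we find
\begin{align}\label{Late}
E_N(t)\lesssim\exp\Big(C\int_{t_*}^th\Big)\sum_m\kappa_{Nm}E_m(t_*)\ \ \text{for}\ \ s\leqslant t_*\leqslant t.
\end{align}
Next, we use Lemma \ref{Lem-Block} with $\varphi=u_j$, $\psi=\partial_tu_j$, $g_1=0$ and
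\begin{align}\label{g2}
g_2=\sum_m\sum_{k,l}[\Delta_j\partial_k,a_{kl}]\partial_lu_m.
\end{align}
By \eqref{Comm}, a term with $m\leqslant j+3$ is $O(\mu_j2^m\|u_m\|)$. For $m\geqslant j+4$, spectral localization shows that the term equals $\Delta_j\partial_k((a_{kl}-S_{m-3}a_{kl})\partial_lu_m)$, which is $O(2^j\mu_m\|u_m\|)$. Therefore
\begin{align}\label{Early}
E_j(t)\lesssim\rho_jE_j(s)+\int_s^t\tau^{-1/2}\sum_m\mu_{\max\{j,m\}}\kappa_{jm}E_m(\tau)\dd\tau.
\end{align}

\emph{Step 2: control of a block by the data and by much higher blocks.} Let $\overline E_m:=\sup_{[s,T]}E_m$. This sequence is bounded by \eqref{Classical}, since $s>0$. For $N\in\mb{N}_0$, define
\begin{align*}
c_N:=\sum_m\kappa_{Nm}^{1/2}E_m(s),\qquad Y_N(t):=\sum_{j\leqslant2N}\kappa_{Nj}^{1/2}E_j(t),\qquad Z_N:=\sum_{m>2N}\mu_m\kappa_{Nm}^{1/2}\overline E_m.
\end{align*}
The last series converges, because \eqref{Cond} implies $\log\mu_m=o(m)$. Put $\nu_N:=1$ if $\theta>0$, and $\nu_N:=N+1$ if $\theta=0$. Then
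\begin{align*}
\sum_{j\leqslant2N}\kappa_{Nj}^{1/2}\kappa_{jm}\leqslant\kappa_{Nm}^{1/2}\sum_{j\leqslant2N}\kappa_{jm}^{1/2}\lesssim\nu_N\kappa_{Nm}^{1/2},
\end{align*}
so \eqref{Early} gives
\begin{align*}
Y_N(t)\lesssim\rho_{2N}c_N+\nu_N\int_s^t\tau^{-1/2}\big(\mu_{2N}Y_N(\tau)+Z_N\big)\dd\tau.
\end{align*}
Let $\tau_N:=(\nu_N\mu_{2N})^{-2}$ and $t_*:=\min\{t,\max\{s,\tau_N\}\}$. Since $\nu_N\mu_{2N}\int_s^{t_*}\tau^{-1/2}\dd\tau\leqslant2$, Gronwall's inequality shows that
\begin{align*}
\sum_m\kappa_{Nm}E_m(t_*)\leqslant Y_N(t_*)+Z_N\lesssim\rho_{2N}c_N+Z_N.
\end{align*}
By the assumptions on $\Phi$,
\begin{align*}
\int_{t_*}^th\leqslant\ell(\tau_N)^{1+\alpha}\lesssim1+(\log\nu_N)^{1+\alpha}+(\log\mu_{2N})^{1+\alpha}\lesssim\Phi_N.
\end{align*}
Thus \eqref{Late} gives $\overline E_N\lesssim e^{K\Phi_N}(c_N+Z_N)$ for some $K>0$. Put $\delta:=(1-\theta)/16$. For $m>2N$, we have $\kappa_{Nm}^{1/2}\leqslant2^{-4\delta m}$ and $e^{K\Phi_N}\mu_m\leqslant e^{K\Phi_m}\mu_m\lesssim2^{\delta m}$. Hence
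\begin{align}\label{Recursion}
\overline E_N\lesssim e^{K\Phi_N}c_N+2^{-4\delta N}\Xi_{N+1},\ \ \text{where}\ \ \Xi_N:=\sum_{m\geqslant N}2^{-\delta m}\overline E_m.
\end{align}

\emph{Step 3: solution of the recursion.} By \eqref{Recursion},
\begin{align*}
\Xi_N\leqslant(1+C2^{-5\delta N})\Xi_{N+1}+C2^{-\delta N}e^{K\Phi_N}c_N.
\end{align*}
We have $\Xi_N\to0$ and $c_N\lesssim(N+1)\|V\|_{X^\theta}$, and the product of the factors $1+C2^{-5\delta N}$ converges. Iteration gives $\Xi_0\lesssim\|V\|_{X^\theta}$, and \eqref{Recursion} becomes
\begin{align*}
e^{-K\Phi_N}\overline E_N\lesssim c_N+2^{-4\delta N}\|V\|_{X^\theta}.
\end{align*}
If $\theta>0$, Young's inequality gives $\sum_Nc_N^2\lesssim\|V\|_{X^\theta}^2$, which finishes the proof. If $\theta=0$, then $\Phi_N\gtrsim\log(N+1)$, and the bound $c_N\lesssim(N+1)\|V\|_{X^0}$ suffices after increasing $K$.
\end{proof}

\subsection{A corrected energy in \texorpdfstring{$H^{1/2}\times H^{-1/2}$}{the space of index 1/2}}
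In this subsection and the next, $\theta=\frac12$. Put
\begin{align*}
\vartheta(\lambda):=\min\Big\{\frac{\lambda}{h(t)},\frac{h(t)}{\lambda}\Big\},\qquad D(t)^2:=\sum_j\vartheta(2^j)^{1/2}E_j(t)^2.
\end{align*}
The next lemma says that the growth of the $X^{1/2}$ norm is caused only by frequencies near $h(t)$. It needs no spatial regularity.

\begin{lemma}\label{Lem-Action}
For $t\in[s,T]$,
\begin{align}\label{Action}
\|U(t)\|_{X^{1/2}}^2\lesssim\|U(s)\|_{X^{1/2}}^2+\sum_j\min\{1,2^{-j}h(t)\}^{1/2}E_j(t)^2+\int_s^th(\tau)D(\tau)^2\dd\tau.
\end{align}
\end{lemma}
\begin{proof}
We remove the low frequencies by $\Pi:=BR_h=1-h^2R_h$, and set $w:=\Pi u$ and $v:=\Omega^{-1}\Pi\partial_tu$. Since $\partial_t^2u=(1-B)u$,
\begin{align*}
w'=\Omega v+F_1,\qquad v'=-\Omega w-\Omega^{-1}\Omega'v+\Omega^{-1}F_2,
\end{align*}
where $F_1:=\Pi'u$ and $F_2:=\Pi'\partial_tu+w$. Define
\begin{align*}
\ml{E}:=(\Omega w,w)+(\Omega v,v)+2\re(\Gamma w,v).
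\end{align*}
By \eqref{Class} and Lemma \ref{Lem-Func}(ii), the functions $w,v$ are bounded in $H^1$ on $[s,T]$ and have bounded derivatives in $L^2$. Hence $\ml{E}$ is Lipschitz and may be differentiated by the product rule. Apart from terms containing $F_1,F_2$, the first two summands contribute $(\Omega'w,w)-(\Omega'v,v)$. This is cancelled by the contribution $2\re(\Gamma\Omega v,v)-2\re(\Gamma w,\Omega w)$ of the third, because $\Omega\Gamma+\Gamma\Omega=\Omega'$. There remains
\begin{align}\label{E-prime}
\tfrac12\ml{E}'=\re\big[(\Gamma'w,v)-(\Gamma w,\Omega^{-1}\Omega'v)+(F_1,\Omega w+\Gamma v)+(F_2,v+\Omega^{-1}\Gamma w)\big].
\end{align}

Write $\Theta:=\vartheta(\Omega)$. Lemma \ref{Lem-Func}(i) gives $\|\Theta^{1/4}\Omega^{1/2}u\|+\|\Theta^{1/4}\Omega^{-1/2}\partial_tu\|\lesssim D$. Comparing functions of $\Omega$, we deduce that
\begin{align}\label{D-bounds}
\begin{gathered}
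\|w\|_{H^a}+\|v\|_{H^a}\lesssim h^{a-1/2}D\ \ \text{for}\ \ -1\leqslant a\leqslant\tfrac14,\\
\|\Theta u\|\lesssim h^{-1/2}D,\qquad\|\Theta\Omega w\|+\|\Theta\partial_tu\|\lesssim h^{1/2}D.
\end{gathered}
\end{align}
By Lemma \ref{Lem-Func}, the first two terms in \eqref{E-prime} are bounded by a multiple of
\begin{align*}
h^2\big(\|w\|\|v\|+\|w\|_{H^{-1/4}}\|v\|_{H^{1/4}}\big)\lesssim hD^2.
\end{align*}
Next, $\Pi'=R_h(h^2B'-2hh'B)R_h$ and $h\lambda/(\lambda^2+h^2)\leqslant\vartheta(\lambda)$, so
\begin{align*}
|(\Pi'g,\tilde g)|\lesssim h\|\Theta g\|\|\Theta\tilde g\|.
\end{align*}
Since $\|\Theta\|\leqslant1$ and $\|\Theta\Omega^{-1}\|\leqslant h^{-1}$, \eqref{D-bounds} also gives
\begin{align*}
\|\Theta(\Omega w+\Gamma v)\|\lesssim h^{1/2}D,\qquad\|\Theta(v+\Omega^{-1}\Gamma w)\|\lesssim h^{-1/2}D.
\end{align*}
Both terms containing $\Pi'$ are therefore $O(hD^2)$. The last term, $(w,v)+(\Omega^{-1}w,\Gamma w)$, is $O(h^{-1}D^2)$. Thus $|\ml{E}'|\lesssim hD^2$.

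We have $|(\Gamma w,v)|\lesssim D^2$, so $|\ml{E}(s)|\lesssim\|U(s)\|_{X^{1/2}}^2$. By Lemma \ref{Lem-Func}(i), both $D(t)^2$ and $\|(1-\Pi)U(t)\|_{X^{1/2}}^2$ are bounded by a multiple of the sum over $j$ in \eqref{Action}. Since $(\Omega w,w)+(\Omega v,v)\sim\|\Pi U\|_{X^{1/2}}^2$, integration of $\ml{E}'$ proves \eqref{Action}.
\end{proof}

\subsection{Dyadic blocks for rough coefficients}
The product $A\nabla u$ need not be defined for $u\in H^{1/2}$, so we cannot estimate \eqref{g2} in terms of $\|U\|_{X^{1/2}}$. We remove its singular part by modifying the velocity. Let $\ml{N}(t):=\sup_{[s,t]}\|U\|_{X^{1/2}}$. We shall repeatedly use the inequality
\begin{align}\label{ell}
\ell(t)\leqslant(j+1)\,\ell(\min\{1,y\}),\ \ \text{where}\ \ y:=2^jt.
\end{align}

\begin{lemma}\label{Lem-Rough}
For $j\in\mb{N}_0$ and $t\in[s,T]$,
\begin{align}\label{Rough}
E_j(t)^2\lesssim\rho_j^2E_j(s)^2+(j+1)\rho_j\omega_j^{1/8}(2^jt)^{1/4}\ml{N}(t)^2.
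\end{align}
\end{lemma}
\begin{proof}
Put $\Lambda(t):=2^j+h(t)$, $R:=R_\Lambda$ and $Qg:=\Delta_j\divv((A-S_jA)\nabla g)$. We apply Lemma \ref{Lem-Block} to
\begin{align*}
\varphi:=u_j\ \ \text{and}\ \ \psi:=\partial_tu_j+QR\partial_tu.
\end{align*}
Since $R\partial_t^2u=(1+\Lambda^2)Ru-u$, the term $Qu$ cancels in $\psi'$. We find $g_1=-QR\partial_tu$ and
\begin{align*}
g_2=\sum_{k,l}[\Delta_j\partial_k,S_ja_{kl}]\partial_lS_{j+2}u+(S_jA-A):\nabla^2u_j+(1+\Lambda^2)QRu+(QR)'\partial_tu.
\end{align*}
By \eqref{Comm}, the first two terms are $O(\mu_j2^{j/2}\|u\|_{H^{1/2}})$, and
\begin{align*}
\|Qg\|\lesssim\mu_j\|g\|_{H^1},\qquad\|Q'g\|\lesssim2^jh\omega_j^{1/2}\|g\|_{H^1}.
\end{align*}
The spectral theorem, the formula $R'=-R(B'+2\Lambda\Lambda')R$ and the bound $|\Lambda'|\leqslant2h\Lambda$ give
\begin{align*}
\|Rg\|_{H^1}+h^{-1}\|R'g\|_{H^1}\lesssim\Lambda^{-1/2}\|g\|_{H^{-1/2}},\qquad\Lambda^2\|Rg\|_{H^1}\lesssim\Lambda^{1/2}\|g\|_{H^{1/2}}.
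\end{align*}
In the notation of Lemma \ref{Lem-Block}, we therefore have on $[s,t]$
\begin{align*}
|2^{-j/2}\mathsf{e}-E_j|\lesssim\omega_j2^{j/2}\Lambda^{-1/2}\ml{N}(t),\qquad2^{-j/2}\mathsf{r}\lesssim\omega_j^{1/2}2^{j/2}\Lambda^{1/2}\ml{N}(t).
\end{align*}
Here $2^{j/2}\Lambda^{-1/2}\leqslant y^{1/2}$, and \eqref{ell} gives $\int_0^t2^{j/2}\Lambda^{1/2}\dd\tau\lesssim(j+1)(y^{1/4}+y)$. By \eqref{Block} and the trivial bound $E_j(t)\lesssim\ml{N}(t)$,
\begin{align*}
E_j(t)\lesssim\rho_jE_j(s)+\min\{1,z\}\ml{N}(t),\ \ \text{where}\ \ z:=(j+1)\rho_j\omega_j^{1/2}(y^{1/4}+y).
\end{align*}
To obtain \eqref{Rough}, we bound $\min\{1,z\}^2$ by $z$ if $y\leqslant1$, and by $z^{1/4}$ if $y\geqslant1$.
\end{proof}

\begin{prop}\label{Prop-2}
Under the assumptions of Theorem \ref{Thm-2}, there are $K,C>0$ such that, for every $s\in[0,T]$, every solution $U\in\ml{C}([s,T],X^{1/2})$ of $\ml{L}u=0$ satisfies $\ml{N}(T)\leqslant C\|U(s)\|_{X^{1/2}_{K\Phi}}$.
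\end{prop}
\begin{proof}
By Subsection \ref{Sub-Prop}, the inequalities \eqref{Action} and \eqref{Rough} hold for $s>0$ without \eqref{Smooth}. By the continuity of $U$, they extend to $s=0$. From \eqref{ell} we get
\begin{align*}
\min\{1,2^{-j}h\}^{1/2}\leqslant(j+1)^\alpha\min\{1,y^{-1/2}\},\qquad
th\,\vartheta(2^j)^{1/2}\lesssim(j+1)^{2\alpha}\min\{y^{1/4},y^{-1/2}\}.
\end{align*}
We insert \eqref{Rough} into \eqref{Action} and use $\mathrm{d}t/t=\mathrm{d}y/y$. This gives
\begin{align*}
\ml{N}(t)^2\lesssim\sum_j(j+1)^{2\alpha}\rho_j^2E_j(s)^2+\ml{N}(t)^2\sum_j(j+1)^3\rho_j\omega_j^{1/8}\min\{1,2^jt\}^{1/4}.
\end{align*}
Since $\beta>\alpha$, the series $\sum_j(j+1)^3\rho_j\omega_j^{1/8}$ converges. By dominated convergence, the last term can be absorbed for $t\leqslant T_1$, where $T_1>0$ does not depend on $s$ or $U$. This proves the claim for $t\leqslant T_1$ with $K=M+1$. For $t\geqslant\max\{s,T_1\}$ we use \eqref{Classical}.
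\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{Thm-1} and \ref{Thm-2}}\label{Sub-Concl}
Let $(\ml{X},\ml{Y})$ denote $(X^\theta,X^\theta_{-K\Phi})$ with $\theta>0$ in the case of Theorem \ref{Thm-1}, and $(X^{1/2}_{K\Phi},X^{1/2})$ in the case of Theorem \ref{Thm-2}. The operators $\ml{P}(t,s):\ml{X}\to\ml{Y}$ are uniformly bounded, and $X^{2\epsilon}\subset\ml{X}\subset\ml{Y}\subset X^1$ for some $\epsilon>0$.

Let $V\in X^0$ and $0<s\leqslant s'\leqslant\min\{2s,T\}$. By \eqref{Classical} and integration of the equation,
\begin{align*}
\|\ml{P}(s',s)V-V\|_{X^0}+s^{-1}\|\ml{P}(s',s)V-V\|_{X^1}\lesssim\exp(C\ell(s)^\alpha)\|V\|_{X^0}.
\end{align*}
Interpolation gives $\|\ml{P}(s',s)V-V\|_{\ml{X}}\lesssim s^\epsilon\|V\|_{X^0}$. We apply $\ml{P}(t,s')$ and sum over dyadic intervals to obtain
\begin{align*}
\|\ml{P}(t,s)V-\ml{P}(t,s')V\|_{\ml{Y}}\lesssim(s')^\epsilon\|V\|_{X^0}\ \ \text{for all}\ \ 0<s\leqslant s'\leqslant t.
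\end{align*}
Hence $\ml{P}(t,0)V:=\lim_{s\downarrow0}\ml{P}(t,s)V$ exists in $\ml{Y}$, is continuous in $t$, and tends to $V$ as $t\downarrow0$. By density, the same holds for all $V\in\ml{X}$. Formula \eqref{Duhamel} with $s=0$ now defines a solution in $\ml{C}([0,T],\ml{Y})$ which satisfies \eqref{Est-1} or \eqref{Est-2}, respectively.

For $\theta=0$ in Theorem \ref{Thm-1}, we take the solution just constructed with any positive index. It satisfies \eqref{Est-1} by Proposition \ref{Prop-1} and Fatou's lemma. Its blocks are continuous in time and $\Phi_j\to\infty$, so it is continuous in $X^0_{-K\Phi}$ after increasing $K$.

Uniqueness in Theorem \ref{Thm-2} is the case $s=0$ of Proposition \ref{Prop-2}. In Theorem \ref{Thm-1}, a solution with zero data belongs to $\ml{C}([0,T],X^{\theta'})$ for $\theta'\in(\theta,1)$. We apply Proposition \ref{Prop-1} with this index to $U(t)=\ml{P}(t,s)U(s)$ and let $s\downarrow0$, which gives $U=0$.\qed

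\section{Counterexamples}\label{Sec-Counter}
All matrices in this section are smooth for $t>0$, are $2\pi$-periodic in each space variable, and satisfy $\frac15\mathrm{I}_n\leqslant A\leqslant5\mathrm{I}_n$. We define them on a sequence of time intervals shrinking to $t=0$, in such a way that they equal $\mathrm{I}_n$ near the endpoints. After passing to a subsequence the intervals are disjoint, and we put $A=\mathrm{I}_n$ at all other times.

\subsection{Reduction to periodic solutions}
\begin{lemma}\label{Lem-Periodic}
Let $0<s<t\leqslant T$ and $\xi,\xi'\in\mb{Z}^n$ with $|\xi|=2^j$, $|\xi'|=2^{j'}$. Let $v$ be the periodic solution of $\ml{L}v=0$ with $v(s)=0$ and $\partial_tv(s)=e^{i\xi\cdot x}$, and let $\widehat v$ denote its Fourier coefficients. If \eqref{Est-3} holds for all $u\in\ml{C}^2([0,T],H^\infty)$ vanishing near $t=0$, then
\begin{align}\label{Periodic}
2^{-\theta(j'-j)}\big(2^{j'}|\widehat v(t,\xi')|+|\partial_t\widehat v(t,\xi')|\big)\leqslant C\exp\big(C\Phi_{\max\{j,j'\}}\big)
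\end{align}
with $C$ independent of $s,t,\xi,\xi'$. Likewise, \eqref{Est-4} implies $|\partial_t\widehat v(t,\xi')|\leqslant C$ for $j=j'=0$ and $t\leqslant T_0$.
\end{lemma}
\begin{proof}
Let $g\in\ml{C}_c^\infty$. We apply \eqref{Est-3} to the solutions of $\ml{L}u=\delta_\varepsilon(\tau)g(x)$ which vanish near $\tau=0$, where $\delta_\varepsilon\geqslant0$ are smooth functions concentrating at $s$ with integral one. These solutions belong to $\ml{C}^2([0,T],H^\infty)$, because $A$ is smooth for positive times. In the limit,
\begin{align*}
\|\ml{P}(t,s)(0,g)\|_{X^\theta_{-K\Phi}}\leqslant C\|g\|_{H^{-\theta}_{K\Phi}}.
\end{align*}
Choose a real $\zeta_1\in\ml{C}_c^\infty$ with $\sum_{m\in\mb{Z}^n}\zeta_1(x+2\pi m)=1$, and $\zeta_2\in\ml{C}_c^\infty$ equal to one within distance $3$ of the support of $\zeta_1$. Let $U=\ml{P}(\cdot,s)(0,\zeta_2e^{i\xi\cdot x})$. By finite speed of propagation, $u=v$ on the support of $\zeta_1$. Hence $(u(t),\zeta_1e^{i\xi'\cdot x})=(2\pi)^n\widehat v(t,\xi')$, and the same holds for the time derivatives.

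For fixed $\zeta\in\ml{C}_c^\infty$ and $|m-j|\geqslant2$, the norm $\|\Delta_m(\zeta e^{i\xi\cdot x})\|$ decays faster than any power of $2^{-\max\{j,m\}}$. Therefore $\|\zeta e^{i\xi\cdot x}\|_{H^a_{K'\Phi}}\lesssim2^{aj}e^{C\Phi_j}$ for fixed $a$ and $K'$. Since $\Phi_{m+1}\lesssim\Phi_m$, the $L^2$ pairing is bounded on $H^a_{-K\Phi}\times H^{-a}_{K'\Phi}$ for large $K'$. This proves \eqref{Periodic}. The last assertion follows in the same way.
\end{proof}

\subsection{Resonance and transfer of frequency}
We first recall the construction of \cite{CDGS}, with a cut-off. Let $\eta\geqslant0$ be a small, smooth, $2\pi$-periodic function which vanishes near $0$ but not identically. Put
\begin{align*}
c(\tau)&:=1-4\eta\sin\tau\cos\tau-\eta'\sin^2\tau-\eta^2\sin^4\tau\in[\tfrac12,2],\\
w(\tau)&:=\sin\tau\,\exp\Big(\int_0^\tau\eta(r)\sin^2r\dd r\Big).
\end{align*}
Direct differentiation shows that $w''+cw=0$. The monodromy matrix $\mathsf{M}$ of this equation, acting on $(w,w')$, has determinant one and the eigenvalue $e^\gamma$, where $\gamma:=\int_0^{2\pi}\eta\sin^2r\dd r>0$. Thus
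\begin{align}\label{Monodromy}
\mathsf{M}^N(0,1)=e^{\gamma N}(0,1)\ \ \text{and}\ \ |\mathsf{M}^N|\lesssim e^{\gamma N}.
\end{align}

The next construction doubles or halves the frequency of an exact solution, while its size in $X^{1/2}$ stays the same.

\begin{lemma}[Transfer of frequency]\label{Lem-Transfer}
Let $\xi_1,\xi_2\in\mb{Z}^n$ be orthogonal, with $|\xi_1|=\lambda$ and $|\xi_2|\in\{\lambda/2,2\lambda\}$. Let $I$ be an interval of length $d$, where $\lambda d$ is sufficiently large. There is a smooth periodic matrix $A$ on $I\times\mb{R}^n$, equal to $\mathrm{I}_n$ near the endpoints of $I$, such that $\frac15\mathrm{I}_n\leqslant A\leqslant5\mathrm{I}_n$ and, for $0\leqslant p\leqslant2$,
\begin{align}\label{Transfer}
|\partial_t^pA|\lesssim d^{-p},\qquad|\partial_t^pA(t,x)-\partial_t^pA(t,y)|\lesssim d^{-1-p}\min\{\lambda^{-1},|x-y|\}.
\end{align}
Moreover, for each $\sigma_1\in\mb{R}$ there is $\sigma_2\in\mb{R}$ such that a solution of $\ml{L}v=0$ equals
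\begin{align*}
|\xi_m|^{-1/2}\sin(|\xi_m|t+\sigma_m)\,e^{i\xi_m\cdot x}
\end{align*}
with $m=1$ near the left endpoint and with $m=2$ near the right endpoint.
\end{lemma}
\begin{proof}
Let $A$ be the identity on the orthogonal complement of $\xi_1,\xi_2$. On their span, we define it by
\begin{align*}
A\xi_m\cdot\xi_m=P_m(t)+Q(t)\cos((\xi_2-\xi_1)\cdot x),\qquad A\xi_1\cdot\xi_2=2Q(t)\cos((\xi_2-\xi_1)\cdot x).
\end{align*}
Put $f_m:=e^{i\xi_m\cdot x}$. Because of the factor $2$, the frequencies $2\xi_1-\xi_2$ and $2\xi_2-\xi_1$ cancel in $\divv(A\nabla f_m)$, and
\begin{align*}
-\divv(A\nabla f_1)=P_1f_1+Qf_2,\qquad-\divv(A\nabla f_2)=Qf_1+P_2f_2.
\end{align*}
For a positive function $\nu=\nu(t)$, put $W[\nu]:=\nu^2-\nu^{1/2}(\nu^{-1/2})''$. For every primitive $\int\nu$, the function $y=\nu^{-1/2}\sin\int\nu$ solves $y''+W[\nu]y=0$.

We start with $P_m=|\xi_m|^2$, $Q=0$ and $v=y_0f_1$, where $y_0:=\lambda^{-1/2}\sin(\lambda t+\sigma_1)$. We divide $I$ into three equal parts. All transitions below use fixed smooth profiles, rescaled to the length $d$ and constant near the ends of each part.
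\begin{itemize}
\item On the first part, we move $P_2$ monotonically to $\lambda^2$. This does not affect $v$.
\item On the second part, let $\nu-\lambda\geqslant0$ be a bump function with integral $\pi$. Define $P_1=P_2=P$ and $Q$ by $P+Q=\lambda^2$ and $P-Q=W[\nu]$. Then $v=\frac12y_0(f_1+f_2)+\frac12y(f_1-f_2)$, where $y=\nu^{-1/2}\sin\int\nu$ begins as $y_0$ and ends as $-y_0$. Thus $v$ ends as $y_0f_2$.
\item On the third part, let $Q=0$, $P_1=\lambda^2$ and $P_2=W[\nu]$, where $\nu$ moves monotonically from $\lambda$ to $|\xi_2|$. Then $v=(\nu^{-1/2}\sin\int\nu)f_2$, which has the required form at the end.
\end{itemize}
On the last two parts, $\partial_t^p(W[\nu]-\nu^2)=O(d^{-2-p})$. On the second part, $\partial_t^p(\nu^2-\lambda^2)=O(\lambda d^{-1-p})$. Hence $|\partial_t^pP_m|\lesssim\lambda^2d^{-p}$ and $|\partial_t^pQ|\lesssim\lambda d^{-1-p}$, which gives \eqref{Transfer}. Also, $A$ differs by $O((\lambda d)^{-1})$ from a matrix with eigenvalues in $[\frac14,4]$.
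\end{proof}

\subsection{Proof of Theorem \ref{Thm-3}}
Since \eqref{Cond} fails, one of the quotients $J^\alpha/\Phi_J$ and $(\log\mu_J)^{1+\alpha}/\Phi_J$ tends to infinity along a sequence of indices $J$.

In the first case, put $\lambda:=2^J$, $N:=\lceil J^\alpha\rceil$ and $s:=2\pi N/\lambda$, and let $A:=c(\lambda t)\mathrm{I}_n$ on $[s,2s]$. On this interval $\ell(t)\sim J$, so $\lambda\lesssim h(t)$ and (H2) holds. By \eqref{Monodromy}, inequality \eqref{Periodic} with $\xi=\xi'=(\lambda,0,\dots,0)$ would give $e^{\gamma N}\leqslant Ce^{C\Phi_J}$, which is false for large $J$.

In the second case, $\mu_J\to\infty$. Put
\begin{align*}
I_J:=[\mu_J^{-1/2},\mu_J^{-1/4}]\ \ \text{and}\ \ N:=\min\Big\{J,\Big\lfloor\int_{I_J}h\dd t\Big\rfloor\Big\}.
\end{align*}
Since $\int_{I_J}h\dd t\sim(\log\mu_J)^{1+\alpha}$ and $\Phi_J=o(J)$, we have $N/\Phi_J\to\infty$. Choose $N$ consecutive subintervals of $I_J$, on each of which $h$ has integral one. We apply Lemma \ref{Lem-Transfer} on each of them, alternating between the first two coordinate axes. If $\theta<\frac12$, we raise the frequency from $2^J$ to $2^{J+N}$. If $\theta>\frac12$, we lower it from $2^{J+N}$ to $2^J$.

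The endpoints of a subinterval have ratio at most $e$, so its length $d$ satisfies $d^{-1}\sim h(t)$ there. On $I_J$ we have $h\leqslant\mu_J^{1/2}\ell(\mu_J^{-1/2})=o(\mu_J)$, while all frequencies satisfy $\lambda\geqslant2^J\geqslant\mu_J$. Thus $\lambda d$ is large, and \eqref{Transfer} gives (H2). It also gives (H1) and \eqref{Mixed}, because
\begin{align*}
d^{-1}\min\{\lambda^{-1},r\}\lesssim\mu_J\min\{2^{-J},r\}\leqslant\omega(r)\ \ \text{for}\ \ r\in(0,1].
\end{align*}
Let $\xi$ and $\xi'$ be the initial and final frequencies, and let $s$ be the initial time. The solution which starts as $|\xi|^{-1}\sin(|\xi|(t-s))e^{i\xi\cdot x}$ ends as $(|\xi||\xi'|)^{-1/2}\sin(|\xi'|t+\sigma)e^{i\xi'\cdot x}$ for some $\sigma\in\mb{R}$. Inequality \eqref{Periodic} would give $2^{|\theta-1/2|N}\leqslant Ce^{C\Phi_{2J}}$, that is, $N\lesssim\Phi_J$. This contradiction proves the theorem.\qed

\subsection{Proof of Theorem \ref{Thm-4}}
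We send a small part of the mode $e^{ix_1}$ to a high frequency $\lambda$, amplify it by resonance, and send a small part back. The transfers cost a power of $\lambda$ which depends on $k$, whereas for $\alpha=1$ the resonance can gain any prescribed power.

We may assume that $k\geqslant2$. Fix a real $\zeta\in\ml{C}_c^\infty((0,2\pi))$ with
\begin{align}\label{Moments}
\int\zeta(\tau)\tau\sin\tau\dd\tau=0,\qquad\int\zeta(\tau)\tau\cos\tau\dd\tau=\int\zeta(\tau)\sin\tau\dd\tau=-2.
\end{align}
For a large integer $\lambda$, put $\varepsilon:=\lambda^{-k}$, $N:=\lceil(2k+3)\gamma^{-1}\log\lambda\rceil$ and $s:=2\pi(N+2)/\lambda$. For $t\in[s,2s]$ and a phase $\sigma$ to be chosen, let $\tau:=\lambda(t-s)$ and
\begin{align*}
a:=\begin{cases}
1+\varepsilon\zeta(\tau)\cos((\lambda-1)x_1+\sigma)&\text{if}\ \ 0\leqslant\tau\leqslant2\pi,\\
c(\tau)&\text{if}\ \ 2\pi\leqslant\tau\leqslant2\pi(N+1),\\
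1+\varepsilon\zeta(\tau-2\pi(N+1))\cos((\lambda-1)x_1)&\text{if}\ \ \tau\geqslant2\pi(N+1).
\end{cases}
\end{align*}
Then $|\partial_t^p\partial_x^\beta a|\lesssim\lambda^p$ for $|\beta|\leqslant k$, and $\lambda\lesssim t^{-1}\log\frac1t$ on $[s,2s]$. This gives \eqref{Alpha-1}.

Consider solutions $v=\sum_mv_m(\tau)e^{imx_1}$ with $m\in1+(\lambda-1)\mb{Z}$, and put $z_m:=(y_m,\partial_\tau v_m)$, where $y_m:=mv_m/\lambda$. On the first interval,
\begin{align}\label{Modes}
\partial_\tau z_m=\frac m\lambda\Big(\partial_\tau v_m,\ -y_m-\frac{\varepsilon\zeta}{2}\big(e^{i\sigma}y_{m-\lambda+1}+e^{-i\sigma}y_{m+\lambda-1}\big)\Big).
\end{align}
Since $|\partial_\tau a|\lesssim1$, the classical energy estimate bounds $\sum_m|z_m|^2$ on $[0,2\pi]$ by a fixed multiple of its initial value. For data of norm one, each $z_m$ with $|m|\leqslant2\lambda$ therefore differs by $O(\varepsilon)$ from its value for $\varepsilon=0$. Let $\mathsf{T}_{m,m'}$ be the $2\times2$ block from the mode $m'$ to the mode $m$ of the propagator of \eqref{Modes} over $[0,2\pi]$, for $\sigma=0$.

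For the data $z_1=(0,1)$, with all other modes zero, we have $y_1=\sin(\tau/\lambda)+O(\varepsilon)$ and $y_{2\lambda-1}=O(\varepsilon)$. As $\varepsilon=o(\lambda^{-1})$, variation of constants in \eqref{Modes} for $m=\lambda$ and \eqref{Moments} give
\begin{align*}
\mathsf{T}_{\lambda,1}(0,1)=-\frac{\varepsilon}{2\lambda}\Big(\int_0^{2\pi}\zeta(\tau)\tau\,(-\sin\tau,\cos\tau)\dd\tau+o(1)\Big)=\frac\varepsilon\lambda\big((0,1)+o(1)\big)
\end{align*}
as $\lambda\to\infty$. Equation \eqref{Modes} for $m=1$ shows that $|\mathsf{T}_{1,\lambda}|\lesssim\varepsilon/\lambda$. For the data $z_\lambda=(0,1)$, we have $y_\lambda=\sin\tau+O(\varepsilon)$ and $y_{2-\lambda}=O(\varepsilon)$, so the same equation and \eqref{Moments} give
\begin{align*}
\mathsf{T}_{1,\lambda}(0,1)=\frac\varepsilon\lambda\big((0,1)+o(1)\big).
\end{align*}

Now start from $z_1=(0,1)$ at $t=s$, and let $F(\sigma)$ be the value of $z_1$ at $t=2s$. By translation invariance, the mode $1+r(\lambda-1)$ at $\tau=2\pi$ depends on $\sigma$ only through the factor $e^{ir\sigma}$. The later evolution does not depend on $\sigma$, and on the middle interval it acts on $z_\lambda$ as $\mathsf{M}^N$. By \eqref{Monodromy},
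\begin{align*}
\frac1{2\pi}\int_0^{2\pi}e^{-i\sigma}F(\sigma)\dd\sigma=\mathsf{T}_{1,\lambda}\mathsf{M}^N\mathsf{T}_{\lambda,1}(0,1)=\lambda^{-2k-2}e^{\gamma N}\big((0,1)+o(1)\big).
\end{align*}
Since $e^{\gamma N}\geqslant\lambda^{2k+3}$, we can choose $\sigma$ so that the second component of $F(\sigma)$ has modulus at least $\lambda/2$. In the notation of Lemma \ref{Lem-Periodic}, this means that $|\partial_t\widehat v(2s,\xi')|\geqslant\lambda/2$ for $\xi=\xi'=(1,0,\dots,0)$. Along a sequence $\lambda\to\infty$, this excludes \eqref{Est-4} for all $L,C$ and $T_0$.\qed

\section{Final remarks}
\begin{enumerate}
\item For $\omega(r)=r$ and $\alpha=\theta=0$, Theorem \ref{Thm-1} has a logarithmic loss, whereas \cite[Theorem 2.1]{CDSF} has none under \eqref{Mixed}. This case also holds without \eqref{Mixed}. By \cite{CM}, $\|[p(D_x),a]\|\lesssim\|a\|_{W^{1,\infty}}$ uniformly for $p$ in a bounded subset of $S^1_{1,0}$. Taking $p(D_x)=\sum_j\pm\Delta_j\partial_k$ and averaging over the signs, we bound the $\ell^2$ norm in $j$ of \eqref{g2} by $C\|u\|_{H^1}$. Lemma \ref{Lem-Block} and Gronwall's inequality then bound $\ml{P}(t,s)$ uniformly on $X^0$.

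\item Theorem \ref{Thm-4} needs a logarithmic factor which is not too small. Suppose that $\omega(r)=r$ and that (H2) holds with $h(t)=t^{-1}(1+\epsilon\log\frac1t)$, where $\epsilon\leqslant1$. The proof of \eqref{Block-q} is unchanged, and $\int_\tau^1q_j\leqslant2+2\epsilon\log\frac1\tau$. Hence \eqref{Early} holds with $2^{M\epsilon j}$ and $\tau^{-M\epsilon}$ in place of $\rho_j$ and $\tau^{-1/2}$, where $M$ is independent of $\epsilon$. If $0<\theta<1-M\epsilon$, we use this with the index $\theta+M\epsilon$ and take $\ell^2$ norms. Gronwall's inequality shows that $\ml{P}(t,s):X^\theta\to X^{\theta+M\epsilon}$ is uniformly bounded, so the loss is finite.

\item The first case in the proof of Theorem \ref{Thm-3} works for all $n$ and $\theta$, so the loss in Theorem \ref{Thm-2} is also optimal up to the value of $K$. The second case uses two space directions and an anisotropic matrix. We do not determine the optimal dependence on $\omega$ for $n=1$ or for scalar coefficients, nor the weakest modulus allowed in Theorem \ref{Thm-2}.
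\end{enumerate}

\begin{thebibliography}{99}
\bibitem{CR} W. Chen and M. Reissig, Loss of derivatives for hyperbolic operators with coefficients oscillating in time, arXiv:2610.13343 (2026).
\bibitem{CM} R. Coifman and Y. Meyer, Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires, \emph{Ann. Inst. Fourier} \textbf{28} (1978), 177--202.
\bibitem{CDGS} F. Colombini, E. De Giorgi and S. Spagnolo, Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{6} (1979), 511--559.
\bibitem{CDSF} F. Colombini, D. Del Santo and F. Fanelli, Well-posedness results for hyperbolic operators with coefficients oscillating in time, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{26} (2025), 1905--1927.
\bibitem{CDSFM} F. Colombini, D. Del Santo, F. Fanelli and G. M\'etivier, A well-posedness result for hyperbolic operators with Zygmund coefficients, \emph{J. Math. Pures Appl.} \textbf{100} (2013), 455--475.
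\bibitem{CDSK} F. Colombini, D. Del Santo and T. Kinoshita, Well-posedness of the Cauchy problem for a hyperbolic equation with non-Lipschitz coefficients, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{1} (2002), 327--358.
\bibitem{CDSR} F. Colombini, D. Del Santo and M. Reissig, On the optimal regularity of coefficients in hyperbolic Cauchy problems, \emph{Bull. Sci. Math.} \textbf{127} (2003), 328--347.
\bibitem{CL} F. Colombini and N. Lerner, Hyperbolic operators with non-Lipschitz coefficients, \emph{Duke Math. J.} \textbf{77} (1995), 657--698.
\bibitem{GG1} M. Ghisi and M. Gobbino, Finite vs infinite derivative loss for abstract wave equations with singular time-dependent propagation speed, arXiv:2004.11704.
\bibitem{GG2} M. Ghisi and M. Gobbino, Optimal derivative loss for abstract wave equations, arXiv:2109.00496.
\bibitem{HR} F. Hirosawa and M. Reissig, About the optimality of oscillations in non-Lipschitz coefficients for strictly hyperbolic equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{3} (2004), 589--608.
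\bibitem{KLP} S. Krymskii, A. Logunov and F. Pagano, Eigenfunctions with double exponential rate of localization, arXiv:2501.15354.
\bibitem{KR} A. Kubo and M. Reissig, Construction of parametrix to strictly hyperbolic Cauchy problems with fast oscillations in non-Lipschitz coefficients, \emph{Comm. Partial Differential Equations} \textbf{28} (2003), 1471--1502.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.
\bibitem{M} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, \emph{Arch. Rational Mech. Anal.} \textbf{54} (1974), 105--117.
\bibitem{P} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{11} (1963), 95--100.
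\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \emph{Internat. Math. Res. Notices} (2001), 299--328.
\bibitem{T} S. Tarama, Energy estimate for wave equations with coefficients in some Besov type class, \emph{Electron. J. Differential Equations} (2007), No. 85.
\bibitem{Y} T. Yamazaki, On the $L^2(\mb{R}^n)$ well-posedness of some singular or degenerate partial differential equations of hyperbolic type, \emph{Comm. Partial Differential Equations} \textbf{15} (1990), 1029--1078.
\end{thebibliography}
\end{document}
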